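\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\vd}{\vec d}
\newcommand{\vk}{\vec k}
\newcommand{\vm}{\vec m}
\newcommand{\vj}{\vec j}
\newcommand{\vs}{\vec s}
\newcommand{\G}{\vec G}
\newcommand{\vsigma}{\vec\sigma}
\newcommand{\vpsi}{\vec\psi}
\newcommand{\vmu}{\vec\mu}
\newcommand{\vnu}{\vec\nu}
\newcommand{\vrho}{\vec\rho}
\newcommand{\one}{\vec 1}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
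\newcommand{\fD}{\mathfrak D}
\newcommand{\PP}{\mathfrak P_*}
\newcommand{\eps}{\varepsilon}
\newcommand{\bck}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the mutual information formula for random factor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coja-Oghlan, Hahn-Klimroth, Loick, M\"uller, Panagiotou and Pasch showed that the mutual information between a planted random factor graph with given degrees and its ground truth is determined by the maximum of the Bethe functional.
We give a short, self-contained proof.
The upper and the lower bound both follow from one inequality that compares the conditional entropies of two models and is proved by the chain rule.
The argument dispenses with one of the four hypotheses of the original theorem and needs only second moments of the degrees.
\end{abstract}

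\maketitle

\section{Introduction}

\subsection{Background and motivation}
In many inference problems a hidden colouring of $n$ variables is drawn at random, and we observe a sparse random set of local constraints that tend to favour it.
The mutual information between the colouring and the constraints measures how much can be learnt, regardless of computational cost.
The cavity method of statistical physics predicts that its limit can be found by maximising the Bethe functional~\cite{ZK}.

Coja-Oghlan, Krzakala, Perkins and Zdeborov\'a~\cite{CKPZ} proved this prediction for models with independent constraints.
In applications the degrees are often prescribed, and independence is lost.
This case was settled in great generality by Coja-Oghlan, Hahn-Klimroth, Loick, M\"uller, Panagiotou and Pasch~\cite{CHLMPP}.
Their proof follows the logarithm of the partition function, a quantity of order $n$, through the insertion of a single node, which changes it by order one.
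It therefore calls for couplings that fail with probability about $1/n$.
These couplings, together with the multivariate local limit theorems and contiguity results that accompany them, account for much of its length.

We give a proof in which such couplings never arise.
We pass to a model to which constraints can be added exactly, one at a time, and we work with its conditional entropy instead of its partition function.
In that model any two kinds of constraints can be compared by the chain rule.
A comparison with unary constraints gives one bound.
A comparison with the constraints obtained by contracting a small fraction of the variables gives the other.

\subsection{Codes and block models}
Two examples illustrate the scope of the theorem.
In a low-density generator matrix code the colours are $\pm1$, and each constraint reports the product of $k\ge2$ variables, with the sign flipped with probability $\eta$.
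This corresponds to the weight functions $1\pm(1-2\eta)\tau_1\cdots\tau_k$.
The formula for such codes was conjectured by Montanari~\cite{Mon05}.
In the disassortative regular stochastic block model all variables have the same degree, and each constraint is an edge of weight $\exp(-\beta\one\{\tau_1=\tau_2\})$ with $\beta>0$.
These applications are worked out in~\cite[Section~16]{CHLMPP}; our concern is the general theorem.
We state it in Section~\ref{Sec_main}.
Section~\ref{Sec_strategy} reduces it to five propositions and relates the argument to earlier work.

\section{The mutual information of random factor graphs}\label{Sec_main}

\subsection{Random factor graph models}
Fix a set $\Omega$ of $q\ge2$ colours.
A \emph{weight function} is a map $w:\Omega^k\to(0,\infty)$, and $k_w=k$ is its arity.
A \emph{factor graph} $G$ has variables $x_1,\dots,x_n$ and a list of factors.
Each factor $a$ has a weight function $\psi_a$ and a tuple $\partial a$ of variables whose length is the arity of $\psi_a$.
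The weight of $\tau\in\Omega^n$ is
$\psi_G(\tau)=\prod_a\psi_a(\tau_{\partial a})$.

Let $\vd,\vk$ be non-negative integer random variables with finite positive means $\bar d,\bar k$.
For $k\in\supp\vk$ let $\vpsi_k$ have a law $P_k$ on a finite set $\Psi_k$ of weight functions of arity $k$, and put $\vpsi=\vpsi_{\vk}$.
Take independent copies $\vd_i$ of $\vd$ and $\vk_a$ of $\vk$ and an independent Poisson variable $\vm$ with mean $n\bar d/\bar k$, and condition on
\begin{equation}\label{eq_match}
\sum_{i=1}^n\vd_i=\sum_{a=1}^{\vm}\vk_a.
\end{equation}
Only those $n$ for which this event has positive probability are considered.
Let $\fD$ be the $\sigma$-algebra generated by $\vm$ and these degrees.
The \emph{null model} $\G$ is a uniformly random simple bipartite graph with these degrees, in which each factor $a$ independently orders its neighbours uniformly at random and draws $\psi_a$ from $P_{\vk_a}$.

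\subsection{The teacher-student scheme}
The ground truth $\vsigma\in\Omega^n$ is uniform and independent of $\fD$.
The observed graph $\G^*$ has the law
\[
\pr[\G^*=G\mid\fD,\vsigma]=\frac{\pr[\G=G\mid\fD]\,\psi_G(\vsigma)}{\E[\psi_{\G}(\vsigma)\mid\fD,\vsigma]}.
\]
We write $I(\vsigma,\G^*\mid\fD)$ for the mutual information under the conditional law given $\fD$.
It is a function of the degrees.

Let $\cP(\Omega)$ be the simplex of distributions on $\Omega$, and let $\PP$ be the set of probability measures on $\cP(\Omega)$ whose barycentre is the uniform distribution.
Let $\Lambda(z)=z\log z$.
For $w$ of arity $k$ and independent samples $\vmu_1,\dots,\vmu_k$ from measures $\pi_1,\dots,\pi_k$ on $\cP(\Omega)$, put
\[
J_w=q^{-k}\sum_{\tau\in\Omega^k}\Lambda(w(\tau)),\qquad
F_w(\pi_1,\dots,\pi_k)=\E\,\Lambda\Big(\sum_{\tau\in\Omega^k}w(\tau)\prod_{i=1}^k\vmu_i(\tau_i)\Big).
\]
We abbreviate $F_w(\pi)=F_w(\pi,\dots,\pi)$, and write $F^j_w(\rho,\pi)$ if the $j$th argument is $\rho$ and all others are $\pi$.
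We assume the following.
\begin{description}
\item[SYM] There are $\xi>0$ and $K>1$ such that every $\psi\in\Psi_k$, $k\in\supp\vk$, takes values in $[1/K,K]$ and satisfies $\sum_{\tau:\tau_j=\omega}\psi(\tau)=q^{k-1}\xi$ for all $j\in[k]$ and $\omega\in\Omega$.
\item[POS] For all $\rho,\pi\in\PP$ and $k\in\supp\vk$ we have
$\E[F_{\vpsi_k}(\rho)+(k-1)F_{\vpsi_k}(\pi)]\ge\sum_{j=1}^k\E[F^j_{\vpsi_k}(\rho,\pi)]$.
\end{description}

\subsection{The mutual information}
Let $\hat\vpsi$ have the size-biased law $\pr[\hat\vpsi=w]=k_w\pr[\vpsi=w]/\bar k$, and let $\vj$ be a uniformly random argument position of $\hat\vpsi$.
With independent samples $\vmu_i$ from $\pi\in\PP$, define the random function
\[
\vnu_\pi(\omega)=\sum_{\tau:\,\tau_{\vj}=\omega}\hat\vpsi(\tau)\prod_{i\ne\vj}\vmu_i(\tau_i)\qquad(\omega\in\Omega).
\]
With copies $\vnu_{\pi,i}$ of $\vnu_\pi$ that are independent of each other and of $\vd$, the \emph{Bethe functional} is
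\[
\cB(\pi)=\frac1q\E\Big[\xi^{-\vd}\Lambda\Big(\sum_{\omega\in\Omega}\prod_{i=1}^{\vd}\vnu_{\pi,i}(\omega)\Big)\Big]
-\frac{\bar d}{\xi\bar k}\E\big[(k_{\vpsi}-1)F_{\vpsi}(\pi)\big].
\]

\begin{theorem}\label{Thm_main}
If $\E[\vd^2],\E[\vk^2]<\infty$ and {\bf SYM} and {\bf POS} hold, then
\begin{equation}\label{eq_main}
\lim_{n\to\infty}\frac1nI(\vsigma,\G^*\mid\fD)=\log q+\frac{\bar d}{\xi\bar k}\E[J_{\vpsi}]-\sup_{\pi\in\PP}\cB(\pi)\qquad\text{in probability.}
\end{equation}
\end{theorem}

This contains \cite[Theorem~2.3]{CHLMPP}.
That theorem asserts \eqref{eq_main} under two further hypotheses: {\bf DEG}, which asks for moments of order $2+\eps$, and {\bf BAL}, which asks that $\mu\mapsto\sum_\tau\E[\vpsi_k(\tau)]\prod_i\mu(\tau_i)$ be concave and maximal at the uniform distribution.

\section{Proof strategy}\label{Sec_strategy}

\subsection{Preparations}
A factor of arity zero reveals nothing, and the contributions of $\vk=0$ to the last two terms of \eqref{eq_main} cancel.
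So we discard these factors and contributions.
Dividing all weight functions by $\xi$ affects neither the inference problem nor {\bf POS}, and it lowers both $\frac{\bar d}{\xi\bar k}\E[J_{\vpsi}]$ and $\cB(\pi)$ by $\frac{\bar d}{\bar k}\pr[\vk>0]\log\xi$.
Hence, after adjusting $K$, we may assume $\xi=1$.
From now on every weight function has average one.
For such $w$, Jensen's inequality gives
\begin{equation}\label{eq_Jensen}
0\le F_w(\rho)\le J_w\le\max_\tau\log w(\tau)\qquad(\rho\in\PP).
\end{equation}
For $w$ of positive arity let $\alpha_\infty(w)=\frac{\bar d}{\bar k}\pr[\vpsi=w]$, so that $\pr[\hat\vpsi=w]=k_w\alpha_\infty(w)/\bar d$.
For a random function $\vnu$ on $\Omega$ with independent copies $\vnu_i$ let
$\cV(\vnu)=\E\,\Lambda\big(q^{-1}\sum_\omega\prod_{i\le\vd}\vnu_i(\omega)\big)$.
By {\bf SYM} we have $\E[\vnu_\pi(\omega)]=1$, and therefore
\begin{equation}\label{eq_Bethe}
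\cB(\pi)=\log q+\cV(\vnu_\pi)-\sum_w\alpha_\infty(w)(k_w-1)F_w(\pi).
\end{equation}

Next we fix the degrees.
A sequence of vectors $(d_1,\dots,d_n)$ with entries in $\supp\vd$ and lengths tending to infinity is \emph{tame} if $|\{i:d_i=j\}|/n\to\pr[\vd=j]$ for all $j$ and $\sum_id_i^2=O(n)$.
Then $D=\sum_id_i=(\bar d+o(1))n$.
Accompanying factor degrees $k_1,\dots,k_m\in\supp\vk\setminus\{0\}$ with sum $D$ are \emph{tame} if $|\{a:k_a=j\}|/n\to\frac{\bar d}{\bar k}\pr[\vk=j]$ for all $j\ge1$ and $\sum_ak_a^2=O(n)$.

\begin{lemma}\label{Lem_deg}
Given \eqref{eq_match}, the above frequencies of the random degrees converge in probability to the stated limits, and $(\sum_i\vd_i^2+\sum_a\vk_a^2)/n$ converges in probability to a constant.
\end{lemma}

By passing to almost surely convergent subsequences, we may thus take the degrees to be deterministic and tame.
Since $I(\vsigma,\G^*)=n\log q-H(\vsigma\mid\G^*)$, it remains to show that
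\begin{equation}\label{eq_goal}
\frac1nH(\vsigma\mid\G^*)\to h_*:=\sup_{\pi\in\PP}\cB(\pi)-J,\qquad\text{where}\quad J=\sum_w\alpha_\infty(w)J_w.
\end{equation}

\subsection{Profiles and the slot model}
Give the variable $x_i$ a set of $d_i$ \emph{clones}, which inherit its colour, and give a factor of arity $k$ an ordered set of $k$ \emph{sockets}.
A \emph{configuration} is a list of weight functions together with an injection from their sockets to the clones.
It determines a factor graph, possibly with multiple edges.
Unmatched clones are \emph{cavities}.
We allow \emph{blank} entries in the list; they have arity zero and weight one and are not counted as factors.
The \emph{type} of a factor under $\vsigma$ is the pair $(w,y)$ of its weight function and the colours $y\in\Omega^{k_w}$ of the clones to which it is matched.

For a measure $\alpha$ on weight functions of positive arity, put $\alpha^*(w,y)=\alpha(w)w(y)q^{-k_w}$.
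We call $\alpha$ a \emph{profile} if it has finite support and
\begin{equation}\label{eq_load}
\sum_{w,y}\alpha^*(w,y)\,|\{j:y_j=\omega\}|\quad\text{is independent of $\omega\in\Omega$ and less than $\bar d/q$.}
\end{equation}
For example, {\bf SYM} shows that $\alpha_L(w)=(1-1/L)\one\{k_w\le L\}\alpha_\infty(w)$ is a profile for every integer $L\ge2$.
A random configuration, defined jointly with the uniform $\vsigma$, \emph{has profile $\alpha$} if its weight functions lie in $\supp\alpha$ and the following hold.
\begin{description}
\item[P1] For each $(w,y)$, the number of factors of this type divided by $n$ tends to $\alpha^*(w,y)$ in probability.
\item[P2] Given $\vsigma$, its law is invariant under colour-preserving permutations of the clones.
\end{description}

Our basic example is the \emph{slot model} $\G_\alpha$.
Take $D$ slots.
Independently of the other slots and of $\vsigma$, each slot receives a factor of type $(w,y)$ with probability $\alpha^*(w,y)/\bar d$ and is blank otherwise.
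Then match the sockets to the clones by a uniformly random colour-preserving injection.
In the unlikely event that none exists, make all slots blank.
The observer sees the resulting configuration, but no colours.
Put
\[
h_n(\alpha)=\frac1nH(\vsigma\mid\G_\alpha).
\]
Up to $o(n)$, no model with profile $\alpha$ is less informative than $\G_\alpha$, and the slot model approximates $\G^*$.

\begin{proposition}\label{Prop_univ}
If $\G'$ has profile $\alpha$, then $H(\vsigma\mid\G')\le nh_n(\alpha)+o(n)$.
\end{proposition}

\begin{proposition}\label{Prop_true}
We have $\lim_{L\to\infty}\limsup_{n\to\infty}|H(\vsigma\mid\G^*)/n-h_n(\alpha_L)|=0$.
\end{proposition}

\subsection{The comparison inequality}
Define
\[
\cI_w(\rho)=J_w-F_w(\rho),\qquad\cI_\alpha(\rho)=\sum_w\alpha(w)\cI_w(\rho).
\]
One can think of $\cI_w(\rho)$ as the information that a factor $w$ supplies about independent colours whose current marginals are drawn from $\rho$.
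The next proposition is the core of the proof.

\begin{proposition}\label{Prop_comp}
Any two profiles $\alpha,\beta$ satisfy
$h_n(\beta)-h_n(\alpha)\le\sup_{\rho\in\PP}\{\cI_\alpha(\rho)-\cI_\beta(\rho)\}+o(1)$.
\end{proposition}

To prove it we exchange the slots one by one and apply the chain rule.

\subsection{Aizenman-Sims-Starr and interpolation}
We apply Proposition~\ref{Prop_comp} twice.
First we remove every $L$th variable and merge the factors around it into a single factor.
This produces a model with a slightly different profile on fewer variables.
Comparing that profile with $\alpha_L$ gives the upper bound, without using {\bf POS}.

\begin{proposition}\label{Prop_upper}
We have $\limsup_{L\to\infty}\limsup_{n\to\infty}h_n(\alpha_L)\le h_*$.
\end{proposition}

Then we compare $\alpha_L$ with a profile of unary factors.
The supremum over $\rho$ that appears is the one that {\bf POS} controls.

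\begin{proposition}\label{Prop_lower}
For every $L\ge2$ we have $\liminf_{n\to\infty}h_n(\alpha_L)\ge h_*$.
\end{proposition}

Propositions~\ref{Prop_true}, \ref{Prop_upper} and~\ref{Prop_lower} give \eqref{eq_goal} and hence Theorem~\ref{Thm_main}.

\subsection{Discussion}
The closest earlier work is~\cite{CHLMPP}, which appears to contain the only previous proof in this generality.
Van den Brand and Jaafari~\cite{BJ} had treated given variable degrees when the arity and the function $\E[\vpsi]$ are constant, using the multi-Poisson approximation of~\cite{Mon05}.
For independent factors, Panagiotou and Pasch~\cite{PP} later removed the symmetry assumption of~\cite{CKPZ} and weakened {\bf BAL}.

Several of our ingredients are borrowed.
The plan of combining the Aizenman-Sims-Starr scheme~\cite{ASS} with interpolation~\cite{FL,Guerra,Mon05} and pinning is that of~\cite{CKPZ}.
The pinning lemma and its proof go back to Montanari~\cite{Mon08} and to Raghavendra and Tan~\cite{RT}.
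From~\cite{CHLMPP} we take the description of $\G^*$ by types and a colour-preserving matching, the device of leaving a linear number of cavities, and concentration by switchings.
Interpolating one edge at a time, in the manner of Lindeberg, appears in~\cite{BGT} and, for given degrees, in~\cite{Salez}.
Abbe and Montanari~\cite{AM} used interpolation to study the conditional entropy of planted models.

Three points distinguish the present proof.
First, the types in the slot model are independent, so adding a factor is exact.
The price is that the posterior is no longer the Boltzmann distribution, but the chain rule and the pinning lemma apply to any posterior.
Second, the Aizenman-Sims-Starr step removes a linear number of variables at once.
It therefore tolerates errors of size $o(n)$ and becomes an instance of the same inequality as the interpolation step.
Third, the partition function is needed only to accuracy $e^{o(n)}$, and only on balanced colourings.
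This replaces the contiguity arguments and is the reason why {\bf BAL} is not needed.
We make no claim about the other results of~\cite{CHLMPP}, such as those on the null model, in the absence of {\bf BAL}.

Apart from textbook inequalities (Azuma--Hoeffding, Pinsker, Stirling), we quote only the classical one-dimensional local limit theorem, and only to handle the conditioning \eqref{eq_match}.

\subsection{Organisation}
Section~\ref{Sec_ground} proves Lemma~\ref{Lem_deg} and collects facts about entropy.
Section~\ref{Sec_univ} proves Propositions~\ref{Prop_univ} and~\ref{Prop_true}.
Sections~\ref{Sec_comp}, \ref{Sec_upper} and~\ref{Sec_lower} prove Propositions~\ref{Prop_comp}, \ref{Prop_upper} and~\ref{Prop_lower}.
Throughout, w.h.p.\ means with probability $1-o(1)$, and $\kappa$ denotes positive constants that may depend on the profiles and on the tame sequence.

\section{Groundwork}\label{Sec_ground}

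\subsection{The degrees}
We use Gnedenko's theorem \cite[Theorem~3.5.2]{Durrett}.
If $X_1,X_2,\dots$ are i.i.d.\ with variance $v\in(0,\infty)$, take values in $g\mathbb Z$ and have maximal span $g$, then uniformly in $z\in g\mathbb Z$,
\[
\sqrt n\;\pr\Big[\sum_{i\le n}X_i=z\Big]=\frac g{\sqrt{2\pi v}}\exp\Big(-\frac{(z-n\E X_1)^2}{2nv}\Big)+o(1).
\]

\begin{proof}[Proof of Lemma~\ref{Lem_deg}]
We work in the unconditioned space and let $\cE$ be the event \eqref{eq_match}.
The total factor degree is a sum of $n$ i.i.d.\ compound Poisson variables with mean $\bar d$, finite variance and span $g=\gcd(\supp\vk)$.
The sum $\sum_i\vd_i$ is a random walk modulo $g$, so it is asymptotically uniform on a coset of a subgroup of $\mathbb Z/g\mathbb Z$ and never leaves that coset.
Hence, if $\pr[\cE]>0$, it is divisible by $g$ with probability at least $1/g-o(1)$.
By Chebyshev's inequality, for a large constant $A$ it is both divisible by $g$ and within $A\sqrt n$ of $n\bar d$ with probability at least $1/(2g)$.
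Gnedenko's theorem now gives $\pr[\cE]\ge\kappa n^{-1/2}$.

Split the factors into two independent halves by fair coin tosses.
By Gnedenko's theorem again, the total degree of either half takes any given value with probability $O(n^{-1/2})$.
So if an event $\cE'$ depends only on the variable degrees and on one half, then $\pr[\cE'\cap\cE]=O(n^{-1/2})\pr[\cE']$, and thus $\pr[\cE'\mid\cE]=O(\pr[\cE'])$.
The weak law of large numbers, applied to the variables and to each half, therefore survives the conditioning.
\end{proof}

\subsection{Pinning}
Let $T\ge1$.
Let $\theta$ be uniform on $\{0,\dots,T-1\}$ and let $u_1,u_2,\dots$ be uniformly random clones, all independent of each other and of everything else.
The \emph{pins} are $Y=(\theta,(u_i,\vsigma_{u_i})_{i\le\theta})$.
Revealing them lowers any conditional entropy of $\vsigma$ by at most $T\log q$.

\begin{lemma}[\cite{Mon08,RT,CKPZ}]\label{Lem_pin}
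Let $R$ be any random variable defined jointly with $\vsigma$.
For a tuple $v$ of clones let $\mu_v$ be the law of $\vsigma_v$ given $R,Y$.
If $v=(v_1,\dots,v_k)$ consists of fresh independent uniform clones, then
\[
\E\,d_{\mathrm{TV}}(\mu_v,\mu_{v_1}\otimes\dots\otimes\mu_{v_k})\le k\sqrt{(\log q)/T}.
\]
\end{lemma}

\begin{proof}
Let $a_s=H(\vsigma_{u_{s+1}}\mid R,u_1,\dots,u_{s+1},\vsigma_{u_1},\dots,\vsigma_{u_s})\in[0,\log q]$.
Given $\theta=s$, the chain rule shows that the expected Kullback--Leibler divergence of $\mu_v$ from the product of its marginals is $\sum_{j=0}^{k-1}(a_s-a_{s+j})$.
The average over $s$ telescopes and is at most $k^2(\log q)/T$.
Now apply the inequalities of Pinsker and Jensen.
\end{proof}

We also note that if two observations $X,X'$ agree with probability $1-\eta$, then conditioning on whether they agree gives
\begin{equation}\label{eq_Fano}
|H(\vsigma\mid X)-H(\vsigma\mid X')|\le\eta n\log q-\Lambda(\eta)-\Lambda(1-\eta).
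\end{equation}

\subsection{A Lipschitz proxy for the entropy}
Let $N(\tau)=(N_\omega(\tau))_{\omega\in\Omega}$ count the clones of each colour under $\tau$, and let $N=N(\vsigma)$.
For a list of types let $M=(M_\omega)_{\omega\in\Omega}$ count the sockets of each colour.
Let $\cA$ be the set of \emph{balanced} $\tau$, those with $|N_\omega(\tau)-D/q|\le n^{2/3}$ for all $\omega$.
Since $\sum_id_i^2=O(n)$, Hoeffding's inequality gives $\pr[\vsigma\notin\cA]\le\exp(-\kappa n^{1/3})$.

For $z\in\mathbb Z_{\ge0}^\Omega$ with sum $|z|$ let $b(z)=q^{-|z|}|z|!/\prod_\omega z_\omega!\le1$.
By Stirling's formula, $b(z)=e^{-o(n)}$ if the entries of $z$ are $O(n)$ and differ by $o(n)$.
If $M\le N$, the number of colour-preserving injections is, in falling factorials,
\begin{equation}\label{eq_count}
\prod_\omega(N_\omega)_{M_\omega}=(D)_{|M|}\,q^{-|M|}\,\frac{b(N-M)}{b(N)}.
\end{equation}

For a configuration $G$ define
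\[
S(\sigma,G)=\log\sum_{\tau\in\cA}\psi_G(\tau)-\log\psi_G(\sigma).
\]
If all weights lie in $[1/C,C]$ for a constant $C$, then deleting a factor changes $S$ by at most $2\log C$.
In particular, $|S|=O(n)$.

\begin{lemma}\label{Lem_Lip}
If $\G'$ and $\G''$ have the same profile, then $\E S(\vsigma,\G')=\E S(\vsigma,\G'')+o(n)$.
\end{lemma}

\begin{proof}
By {\bf P2}, given $\vsigma$ and the list of types, the injection is uniform among the colour-preserving ones.
The conditional mean of $S$ is therefore a function $s(\vsigma,X)$ of $\vsigma$ and the vector $X$ of type counts, and it is the same function for both models.
Deleting a factor from the list leaves a uniform injection on the remaining sockets.
Passing through the coordinatewise minimum of $X'$ and $X''$ thus gives $|s(\vsigma,X')-s(\vsigma,X'')|\le2\|X'-X''\|_1\log C$.
Couple the two models so that they share $\vsigma$.
Their type counts are at distance at most $2D$, and by {\bf P1} they are at distance $o(n)$ w.h.p.
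\end{proof}

A \emph{null measure} on configurations is one of the form $Q(G)=Q_0(w_1,\dots,w_m)/(D)_{k_{w_1}+\dots+k_{w_m}}$, where $w_1,\dots,w_m$ is the list of weight functions of $G$ and $Q_0$ is a probability distribution on such lists.
Below, $p(G)$, $p(G\mid\sigma)$ and $p(\sigma\mid G)$ denote the probability mass functions of the model at hand.

\begin{lemma}\label{Lem_Bayes}
Let $\G'$ be a random configuration with weights in $[1/C,C]$.
Then $H(\vsigma\mid\G')\le\E S(\vsigma,\G')+o(n)$.
The two sides differ by $o(n)$ if for some null measure $Q$ we have
\begin{equation}\label{eq_dom}
p(\G'\mid\vsigma)\le e^{o(n)}Q(\G')\psi_{\G'}(\vsigma)\qquad\text{w.h.p.}
\end{equation}
\end{lemma}

\begin{proof}
The function $e^{-S(\,\cdot\,,G)}$ is a probability distribution on $\cA$.
Revealing whether $\vsigma\in\cA$ and using that cross-entropy dominates entropy, we get
\[
H(\vsigma\mid\G')\le\log2+\pr[\vsigma\notin\cA]\,n\log q+\E[\one\{\vsigma\in\cA\}S(\vsigma,\G')].
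\]
This is the first assertion.

For the second, fix $\tau\in\cA$ and group the configurations by their types under $\tau$.
Since all weight functions have average one, \eqref{eq_count} yields $\sum_GQ(G)\psi_G(\tau)\le1/b(N(\tau))=e^{o(n)}$.
So $Z(G)=\sum_{\tau\in\cA}\psi_G(\tau)$ satisfies $\E[Q(\G')Z(\G')/p(\G')]\le q^ne^{o(n)}$.
By Markov's inequality, w.h.p.\ $p(\G')\ge q^{-n}e^{-o(n)}Q(\G')Z(\G')$.
Together with \eqref{eq_dom} this shows that w.h.p.
\[
-\log p(\vsigma\mid\G')=-\log\frac{q^{-n}p(\G'\mid\vsigma)}{p(\G')}\ge S(\vsigma,\G')-o(n).
\]
The left side is always non-negative and $|S|=O(n)$, so we may take expectations.
\end{proof}

\section{Proofs of Propositions~\ref{Prop_univ} and~\ref{Prop_true}}\label{Sec_univ}

\subsection{The slot model}
\begin{proof}[Proof of Proposition~\ref{Prop_univ}]
We may assume $\alpha\ne0$.
By \eqref{eq_load}, in the slot model $\E[N_\omega-M_\omega]$ is independent of $\omega$ and at least $\kappa n$.
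Hence w.h.p.\ an injection exists and the entries of $N-M$ differ by $o(n)$.
In particular, $\G_\alpha$ has profile $\alpha$.
Let $Q$ be the null measure under which each slot independently receives $w$ with probability $\alpha(w)/\bar d$ and is blank otherwise.
By \eqref{eq_count}, every outcome $G$ with at least one factor has
\[
p(G\mid\vsigma)=Q(G)\psi_G(\vsigma)\frac{b(N)}{b(N-M)}.
\]
Thus \eqref{eq_dom} holds, and Lemma~\ref{Lem_Bayes} gives
\begin{equation}\label{eq_slot}
nh_n(\alpha)=\E S(\vsigma,\G_\alpha)+o(n).
\end{equation}
The proposition follows from \eqref{eq_slot}, Lemma~\ref{Lem_Lip} and the first part of Lemma~\ref{Lem_Bayes}.
\end{proof}

\subsection{The teacher-student model}
We turn $\G^*$ into a configuration by assigning the edges at each variable to its clones uniformly at random.
This does not change $H(\vsigma\mid\G^*)$.
Let $Q$ be the null measure with $Q_0=P_{k_1}\otimes\dots\otimes P_{k_m}$.
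Then $p(G\mid\vsigma)$ is proportional to $Q(G)\psi_G(\vsigma)\one\{G\text{ is simple}\}$.

Given $\vsigma$, consider the following experiment.
Each factor $a$ independently receives type $(w,y)$ with probability $P_{k_a}(w)w(y)q^{-k_a}$.
If $M=N$, choose a uniformly random colour-preserving bijection from the sockets to the clones.
The experiment \emph{succeeds} if $M=N$ and the resulting graph is simple.
By \eqref{eq_count} it produces a given $G$ with probability $Q(G)\psi_G(\vsigma)b(N)$.
So $\G^*$ is distributed as its outcome conditioned on success.

\begin{claim}\label{Claim_success}
The following hold uniformly for $\vsigma\in\cA$.
\begin{enumerate}
\item[(i)] The probability that $M=N$ is $e^{-o(n)}$.
\item[(ii)] Given any types with $M=N$, the graph is simple with probability at least $n^{-O(1)}$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) By {\bf SYM}, each $M_\omega$ has mean $D/q$ and variance at most $\sum_ak_a^2=O(n)$.
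So for some $r=O(n^{2/3})$ we have $\|M-N\|_1\le r$ with probability at least $1/2$.
Any such list of types can be turned into one with $M=N$ by recolouring at most $r$ sockets.
This lowers its probability by a factor of at most $K^{2r}$, and each list arises in this way from at most $(1+qD)^r$ lists.
Hence $M=N$ with probability at least $\frac12K^{-2r}(1+qD)^{-r}$.

(ii) A \emph{collision} is a pair of sockets of one factor that are matched to the same variable.
A given pair collides with probability $O(\sum_id_i^2/n^2)=O(1/n)$, and there are $O(n)$ pairs.
So for some constant $r$ there are at most $r$ collisions with probability at least $1/2$.

Suppose that an edge $ax$ takes part in a collision.
By Cauchy--Schwarz, at most $(k_a\sum_id_i^2)^{1/2}=O(n^{3/4})$ edges meet a neighbour of $a$.
Likewise, $O(n^{3/4})$ edges meet a neighbour of $x$.
There are linearly many edges of each colour.
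So we can find an edge $a'x'$ of the same colour as $ax$ such that neither $ax'$ nor $a'x$ is an edge.
Exchanging the clones of these two edges reduces the number of collisions.
At most $r$ exchanges lead to a simple graph, and each bijection arises in this way from at most $(1+D^2)^r$ bijections.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_true}]
By Claim~\ref{Claim_success}, for $\vsigma\in\cA$ the experiment succeeds with probability $e^{-o(n)}$.
Thus $\G^*$ satisfies \eqref{eq_dom}, and $H(\vsigma\mid\G^*)=\E S(\vsigma,\G^*)+o(n)$.

Obtain $\G'$ from $\G^*$ by keeping the types and redrawing the colour-preserving bijection uniformly, without insisting on simplicity.
Exchanging the clones of two sockets changes $S$ by at most $8\log K$.
Expose the partners of the $D$ sockets one at a time and apply Azuma's inequality.
Given $\vsigma$ and the types, $S(\vsigma,\G')$ then deviates from its conditional mean by more than $n^{2/3}$ with probability at most $\exp(-\kappa n^{1/3})$.
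By Claim~\ref{Claim_success}(ii), this probability remains $o(1)$ after conditioning on simplicity.
Hence $\E S(\vsigma,\G^*)=\E S(\vsigma,\G')+o(n)$.

In the unconditioned experiment, the number of factors of type $(w,y)$ is binomial with mean $(\alpha_\infty^*(w,y)+o(1))n$.
Deviations of order $n$ are exponentially unlikely, so they remain unlikely given success.
Obtain $\G''$ from $\G'$ by keeping each factor $a$ independently with probability $\alpha_L(\psi_a)/\alpha_\infty(\psi_a)$.
Then $\G''$ has profile $\alpha_L$.
Tameness gives $m/n\to\sum_w\alpha_\infty(w)$, so the expected number of deleted factors is $(\|\alpha_\infty-\alpha_L\|_1+o(1))n$.
Lemma~\ref{Lem_Lip} and \eqref{eq_slot} now yield
\[
|H(\vsigma\mid\G^*)-nh_n(\alpha_L)|\le2n\|\alpha_\infty-\alpha_L\|_1\log K+o(n).
\]
Finally, $\|\alpha_\infty-\alpha_L\|_1\to0$ as $L\to\infty$.
\end{proof}

\section{Proof of Proposition~\ref{Prop_comp}}\label{Sec_comp}

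For $0\le t\le D$ let $\G_t$ be the slot model in which the first $t$ slots are filled according to $\alpha$ and the others according to $\beta$.
Fix $T$ and let $Y$ be the pins.
Then
\begin{equation}\label{eq_tele}
nh_n(\beta)-nh_n(\alpha)=\sum_{t=1}^D\big(H(\vsigma\mid\G_{t-1},Y)-H(\vsigma\mid\G_t,Y)\big)+O(T).
\end{equation}
All estimates below are uniform in $t$.

Fix $t$, and let $R$ be the configuration generated in the same way from the $D-1$ slots other than slot $t$.
Let $\cC$ be its set of cavities, and let $f_\omega$ count the cavities of colour $\omega$ under $\vsigma$.
By \eqref{eq_load} and Hoeffding's inequality there is a number $f\ge\kappa n$ such that, except with probability $\exp(-\kappa n^{1/3})$, the injection for $R$ exists and
\begin{equation}\label{eq_good}
|f_\omega-f|\le n^{2/3}\qquad\text{for all }\omega\in\Omega.
\end{equation}
We now add the missing slot.
If \eqref{eq_good} holds, fill it according to $\alpha$ and match its sockets to distinct random cavities of the right colours.
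Otherwise leave it blank.
Let $A_\alpha$ record the weight function and the tuple of cavities used, and define $A_\beta$ in the same way.

A uniform injection can be drawn one factor at a time, in any order.
So $(R,A_\alpha)$ can be coupled with $\G_t$, and $(R,A_\beta)$ with $\G_{t-1}$, such that they agree except with probability $\exp(-\kappa n^{1/3})$.
By \eqref{eq_Fano} and the chain rule, the $t$th summand in \eqref{eq_tele} equals
\begin{equation}\label{eq_chain}
I(\vsigma,A_\alpha\mid R,Y)-I(\vsigma,A_\beta\mid R,Y)+o(1).
\end{equation}
Let $\mu_u$ be the law of $\vsigma_u$ given $R,Y$, and let $\vrho=|\cC|^{-1}\sum_{u\in\cC}\delta_{\mu_u}$ be the empirical distribution of the marginals of the cavities (defined arbitrarily if $\cC=\emptyset$).

\begin{claim}\label{Claim_incr}
We have $I(\vsigma,A_\alpha\mid R,Y)=\E[\cI_\alpha(\vrho)]/\bar d+O(T^{-1/2})+o(1)$, and likewise for $\beta$.
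\end{claim}

\begin{proof}
We may disregard those $R$ with fewer than $f$ cavities.
They have probability $o(1)$, and they force $A_\alpha$ to be blank.
Given $R$, draw a pair $(w,v)$ from the following reference law, independently of $\vsigma$ and $Y$.
Choose $w$ with probability $\alpha(w)/\bar d$, or a blank with the remaining probability, which is positive.
Then choose $v\in\cC^{k_w}$ uniformly.
Let $g_{\vsigma}(w,v)$ be the density of $A_\alpha$ given $\vsigma,R$ with respect to this law, and let $\bck{\,\cdot\,}$ average over $\vsigma$ given $R,Y$.
Since $A_\alpha$ is independent of $Y$ given $\vsigma,R$,
\[
I(\vsigma,A_\alpha\mid R,Y)=\E\big[\bck{\Lambda(g_{\vsigma}(w,v))}-\Lambda(\bck{g_{\vsigma}(w,v)})\big].
\]
If \eqref{eq_good} holds and the entries of $v$ are distinct, with $r_\omega$ of them of colour $\omega$, then
\[
g_{\vsigma}(w,v)=w(\vsigma_v)\,\frac{(|\cC|/q)^{k_w}}{\prod_\omega(f_\omega)_{r_\omega}}=(1+o(1))\,w(\vsigma_v).
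\]
The remaining cases have probability $o(1)$, and $g$ is bounded by a constant in all cases.
As $\Lambda$ is uniformly continuous on bounded intervals, we obtain
\[
I(\vsigma,A_\alpha\mid R,Y)=\E\,\Lambda(w(\vsigma_v))-\E\,\Lambda(\bck{w(\vsigma_v)})+o(1).
\]
By \eqref{eq_good}, $\vsigma_v$ is asymptotically uniform on $\Omega^{k_w}$ given $w$.
So the first term is $\sum_w\alpha(w)J_w/\bar d+o(1)$.

In the second term, $\bck{w(\vsigma_v)}=\sum_yw(y)\mu_v(y)$.
The law of $v$ has density at most $(D/f)^{k_w}=O(1)$ with respect to the uniform law on tuples of clones.
Moreover, $\Lambda$ is Lipschitz between the minimum and the maximum of $w$.
By Lemma~\ref{Lem_pin} we may therefore replace $\mu_v$ by the product of its marginals at a cost of $O(T^{-1/2})$.
Given $R,Y,w$, these marginals are independent samples from $\vrho$.
So the second term is $\sum_w\alpha(w)\E[F_w(\vrho)]/\bar d+O(T^{-1/2})+o(1)$.
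\end{proof}

The barycentre of $\vrho$ is $(\bck{f_\omega/|\cC|})_{\omega\in\Omega}$.
By \eqref{eq_good} it converges to the uniform distribution in probability.
The function $\cI_\alpha-\cI_\beta$ is continuous on the weakly compact space of all probability measures on $\cP(\Omega)$.
Hence
\[
\E[\cI_\alpha(\vrho)-\cI_\beta(\vrho)]\le\sup_{\rho\in\PP}\{\cI_\alpha(\rho)-\cI_\beta(\rho)\}+o(1).
\]
Insert this and Claim~\ref{Claim_incr} into \eqref{eq_chain} and sum over the $D=(\bar d+o(1))n$ slots.
Letting $n\to\infty$ and then $T\to\infty$ in \eqref{eq_tele} proves the proposition.
\qed

\section{Proof of Proposition~\ref{Prop_upper}}\label{Sec_upper}

Fix $L\ge2$ and put $\eps=1/L$ and $\alpha=\alpha_L$.
Let $h^+\le\log q$ be the supremum of $\limsup_nh_n(\alpha)$ over all tame sequences of variable degrees.
Take any such sequence and sort the variables by degree.
Let $W$ consist of every $L$th variable and $U$ of the others.
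Then $|W|=(\eps+o(1))n$, and the degrees of $U$ and those of $W$ are again tame.
We bound the two terms of
\begin{equation}\label{eq_split}
nh_n(\alpha)=H(\vsigma_U\mid\G_\alpha)+H(\vsigma_W\mid\vsigma_U,\G_\alpha).
\end{equation}

\subsection{Stars}
A \emph{star} $s=(w_1,j_1,\dots,w_d,j_d)$ consists of a centre of degree $d$ whose $i$th clone is matched to socket $j_i$ of a factor $w_i$.
The other $k_s=\sum_i(k_{w_i}-1)$ sockets are its \emph{outer} sockets.
If the centre has colour $\omega$ and the outer sockets have colours $y$, let $\psi_s(\omega,y)$ be the product of the $d$ weights, and put
\[
w_s(y)=\frac1q\sum_{\omega\in\Omega}\psi_s(\omega,y).
\]
By {\bf SYM}, $w_s$ has average one, even when any one coordinate of $y$ is fixed.
Let $\vs$ be the random star formed by $\vd$ independent copies of $(\hat\vpsi,\vj)$.
Directly from the definitions,
\begin{equation}\label{eq_starV}
\E[F_{w_{\vs}}(\rho)]=\cV(\vnu_\rho)\qquad(\rho\in\PP).
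\end{equation}

Call $x\in W$ \emph{clean} if it has degree at most $L$, it has no cavity in $\G_\alpha$, and each adjacent factor has exactly one socket matched into $W$.
A clean variable is the centre of a star whose outer sockets are matched into $U$, and distinct clean variables have no factor in common.
Put $p_s=(1-\eps)^{d+k_s}$ if $d$ and all $k_{w_i}$ are at most $L$, and $p_s=0$ otherwise.

\begin{claim}\label{Claim_stars}
W.h.p.\ the number of clean variables with star $s$ and colours $(\omega,y)$ is
\[
\big(\eps\,\pr[\vs=s]\,p_s\,\psi_s(\omega,y)q^{-1-k_s}+o(1)\big)n,
\]
and the number of factors of type $(w,y)$ with no socket matched into $W$ is $((1-\eps)^{k_w}\alpha^*(w,y)+o(1))n$.
\end{claim}

\begin{proof}
Condition on $\vsigma$ and the types.
W.h.p.\ the type counts are as in {\bf P1}, the set $W$ contains $(\eps\pr[\vd=d]/q+o(1))n$ variables of degree $d$ and colour $\omega$ for each $d\le L$ and $\omega$, and it holds an $\eps+o(1)$ fraction of the clones of each colour.
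For one such variable, expose the partners of its clones, and then the partners of the other sockets of the factors found.
This takes a bounded number of draws without replacement from pools of linear size.
A clone of colour $\omega$ is matched to socket $j$ of a factor of a given type $(w,y')$ with $y'_j=\omega$ with probability
\[
\frac{q\,\alpha^*(w,y')}{\bar d}+o(1)=(1-\eps)\one\{k_w\le L\}\,\pr[\hat\vpsi=w,\vj=j]\,w(y')\,q^{1-k_w}+o(1).
\]
Each further socket is matched into $U$ with probability $1-\eps+o(1)$.
Multiplying these probabilities gives the stated mean.
Exposing two variables in turn gives the product of their probabilities up to $o(1)$, so the variance is $o(n^2)$.
The second count is treated in the same way.
\end{proof}

\subsection{Contraction}
Define a configuration $\G'$ on $U$ as follows.
Keep the factors of $\G_\alpha$ that have no socket matched into $W$.
For each clean variable, with star $s$ say, add one factor $w_s$ on the outer sockets of that star.
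Discard everything else.
By Claim~\ref{Claim_stars}, $\G'$ satisfies {\bf P1} on $U$ for the finitely supported measure $\gamma$ given by
\begin{equation}\label{eq_gamma}
(1-\eps)\gamma(w)=(1-\eps)^{k_w}\alpha(w)+\eps\,\E[p_{\vs}\one\{w_{\vs}=w\}]\qquad(k_w\ge1).
\end{equation}
It inherits {\bf P2} from $\G_\alpha$, because the construction commutes with permutations of the clones of $U$.
Moreover, $\gamma$ is a profile.
Indeed, the sum in \eqref{eq_load} does not depend on $\omega$, because every $w\in\supp\gamma$ has average one when one coordinate is fixed.
It is less than $\bar d/q$, because the cavities of $\G_\alpha$ in $U$, which w.h.p.\ are linear in number, remain cavities in $\G'$.

As $\G'$ is a function of $\G_\alpha$, Propositions~\ref{Prop_univ} and~\ref{Prop_comp}, applied on $U$, give
\begin{equation}\label{eq_U}
H(\vsigma_U\mid\G_\alpha)\le H(\vsigma_U\mid\G')\le(1-\eps)n\Big(h^++\sup_{\rho\in\PP}\{\cI_\alpha(\rho)-\cI_\gamma(\rho)\}\Big)+o(n).
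\end{equation}
We have $0\le(1-\eps)-(1-\eps)^k\le\eps(k-1)$ for $k\ge1$, as well as $\alpha\le\alpha_\infty$ and $p_s\le1$.
So \eqref{eq_gamma}, \eqref{eq_Jensen} and \eqref{eq_starV} show that for all $\rho\in\PP$,
\begin{align}
(1-\eps)(\cI_\alpha(\rho)-\cI_\gamma(\rho))
&=\sum_w\big(1-\eps-(1-\eps)^{k_w}\big)\alpha(w)\cI_w(\rho)-\eps\,\E[p_{\vs}\cI_{w_{\vs}}(\rho)]\nonumber\\
&\le\eps\Big(\sum_w(k_w-1)\alpha_\infty(w)\cI_w(\rho)+\cV(\vnu_\rho)-\E[p_{\vs}J_{w_{\vs}}]\Big).\label{eq_diff}
\end{align}

Given $\vsigma_U$ and $\G_\alpha$, predict the colours in $W$ independently.
Use the distribution $\omega\mapsto\psi_s(\omega,y)/(qw_s(y))$ for a clean variable with star $s$ and outer colours $y$, and the uniform distribution for all other variables.
The cross-entropy of this prediction bounds the conditional entropy from above.
By {\bf SYM},
\[
\sum_{\omega,y}\psi_s(\omega,y)q^{-1-k_s}\log\frac{\psi_s(\omega,y)}{w_s(y)}=\sum_{i=1}^dJ_{w_i}-J_{w_s}.
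\]
Writing $j_L$ for the expectation of $p_s\sum_iJ_{w_i}$ at $s=\vs$, we thus get from Claim~\ref{Claim_stars} that
\begin{equation}\label{eq_W}
H(\vsigma_W\mid\vsigma_U,\G_\alpha)\le\eps n\big(\log q-j_L+\E[p_{\vs}J_{w_{\vs}}]\big)+o(n).
\end{equation}

Combine \eqref{eq_split} with \eqref{eq_U}--\eqref{eq_W}.
The terms $\E[p_{\vs}J_{w_{\vs}}]$ cancel, and the resulting bound does not depend on the tame sequence.
Taking the supremum over these sequences and recalling \eqref{eq_Bethe} and \eqref{eq_goal}, we obtain
\[
h^+\le(1-\eps)h^++\eps\Big(h_*+\sum_wk_w\alpha_\infty(w)J_w-j_L\Big).
\]
Hence $h^+\le h_*+\sum_wk_w\alpha_\infty(w)J_w-j_L$.
As $L\to\infty$ we have $p_s\to1$ for each $s$.
Since $0\le J_{\hat\vpsi}\le\log K$, dominated convergence gives $j_L\to\bar d\,\E[J_{\hat\vpsi}]=\sum_wk_w\alpha_\infty(w)J_w$.
This proves the proposition.
\qed

\section{Proof of Proposition~\ref{Prop_lower}}\label{Sec_lower}

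A \emph{message} is a random function $\vnu:\Omega\to[1/K,K]$ with $\E[\vnu(\omega)]=1$ for all $\omega$.
With an independent sample $\vmu$ from $\rho$, put $E(\vnu,\rho)=\E\,\Lambda(\sum_\omega\vnu(\omega)\vmu(\omega))$ and
\[
\Phi(\vnu)=\log q+\cV(\vnu)-J+\inf_{\rho\in\PP}\Big\{\sum_w\alpha_\infty(w)F_w(\rho)-\bar d\,E(\vnu,\rho)\Big\}.
\]
For $\pi\in\PP$ the function $\vnu_\pi$ is a message, and {\bf POS} gives
\[
\bar d\,E(\vnu_\pi,\rho)=\sum_w\alpha_\infty(w)\sum_{j=1}^{k_w}F_w^j(\rho,\pi)\le\sum_w\alpha_\infty(w)\big(F_w(\rho)+(k_w-1)F_w(\pi)\big).
\]
By \eqref{eq_Bethe}, therefore, $\Phi(\vnu_\pi)\ge\cB(\pi)-J$.
So it suffices to show that every message satisfies
\begin{equation}\label{eq_Phi}
\liminf_{n\to\infty}h_n(\alpha_L)\ge\Phi(\vnu).
\end{equation}

The functional $\Phi$ is continuous under convergence of $\vnu$ in mean.
For the infimum this holds because $\Lambda$ is Lipschitz on $[1/K,K]$.
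For $\cV$ it follows by dominated convergence, since the conditional expectation given $\vd$ lies in $[0,\vd\log K]$.
We may therefore replace $\vnu$ by its conditional expectation with respect to a fine finite partition of $[1/K,K]^\Omega$, and then, with a small probability, by the constant function $1$.
Thus we assume that $\vnu$ takes finitely many values and that $\pr[\vnu\equiv1]>0$.

Given $\vsigma$, let each clone $u$ independently emit a function $\varphi_u$, which equals $\varphi$ with probability $\pr[\vnu=\varphi]\,\varphi(\vsigma_u)$.
Write $\bar\varphi$ for the average of $\varphi$.
Unless $\varphi_u\equiv1$, attach to $u$ a unary factor with weight function $\varphi_u/\bar\varphi_u$.
List these factors in random order and call the result $\G'$.
Then $\G'$ satisfies {\bf P1} and {\bf P2} for
\[
\beta(w)=\bar d\,\E\big[\bar\vnu\,\one\{\vnu\not\equiv1,\ \vnu/\bar\vnu=w\}\big].
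\]
The sum in \eqref{eq_load} equals $\bar d\,\pr[\vnu\not\equiv1]/q$ for every colour, so $\beta$ is a profile.
Let $J'=\E[q^{-1}\sum_\omega\Lambda(\vnu(\omega))]$.
For $\rho\in\PP$ we have
\begin{equation}\label{eq_Ibeta}
\cI_\beta(\rho)=\bar d\big(J'-E(\vnu,\rho)\big),
\end{equation}
because the normalisation by $\bar\vnu$ subtracts $\bar d\,\E\Lambda(\bar\vnu)$ from both $\sum_w\beta(w)J_w$ and $\sum_w\beta(w)F_w(\rho)$.

Given all the $\varphi_u$, the colours of the variables are independent.
The posterior of a variable is proportional to the product of the functions emitted by its clones.
So a variable of degree $d$ has conditional entropy $\log q-dJ'+\E\,\Lambda(q^{-1}\sum_\omega\prod_{i\le d}\vnu_i(\omega))$.
Since $\G'$ is generated from the $\varphi_u$ alone, Proposition~\ref{Prop_univ} and tameness yield
\begin{equation}\label{eq_hbeta}
h_n(\beta)\ge\frac1nH(\vsigma\mid\G')-o(1)\ge\log q-\bar dJ'+\cV(\vnu)-o(1).
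\end{equation}
Finally, \eqref{eq_Jensen} gives $\cI_{\alpha_L}(\rho)\le J-\sum_w\alpha_\infty(w)F_w(\rho)$.
By Proposition~\ref{Prop_comp}, \eqref{eq_Ibeta} and \eqref{eq_hbeta},
\[
h_n(\alpha_L)\ge h_n(\beta)-\sup_{\rho\in\PP}\{\cI_{\alpha_L}(\rho)-\cI_\beta(\rho)\}-o(1)\ge\Phi(\vnu)-o(1).
\]
This is \eqref{eq_Phi}.
\qed

\begin{thebibliography}{99}

\bibitem{AM} E.~Abbe, A.~Montanari: Conditional random fields, planted constraint satisfaction, and entropy concentration. Theory of Computing {\bf 11} (2015) 413--443.

\bibitem{ASS} M.~Aizenman, R.~Sims, S.~Starr: Extended variational principle for the Sherrington-Kirkpatrick spin-glass model. Physical Review B {\bf 68} (2003) 214403.

\bibitem{BGT} M.~Bayati, D.~Gamarnik, P.~Tetali: Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. Annals of Probability {\bf 41} (2013) 4080--4115.

\bibitem{BJ} J.~van den Brand, N.~Jaafari: The mutual information of LDGM codes. arXiv:1707.04413 (2017).

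\bibitem{CHLMPP} A.~Coja-Oghlan, M.~Hahn-Klimroth, P.~Loick, N.~M\"uller, K.~Panagiotou, M.~Pasch: Inference and mutual information on random factor graphs. Proc.\ 38th STACS (2021) 24:1--24:15. Numbering refers to the full version, arXiv:2007.07494.

\bibitem{CKPZ} A.~Coja-Oghlan, F.~Krzakala, W.~Perkins, L.~Zdeborov\'a: Information-theoretic thresholds from the cavity method. Advances in Mathematics {\bf 333} (2018) 694--795.

\bibitem{Durrett} R.~Durrett: Probability: theory and examples. 4th edition, Cambridge University Press (2010).

\bibitem{FL} S.~Franz, M.~Leone: Replica bounds for optimization problems and diluted spin systems. Journal of Statistical Physics {\bf 111} (2003) 535--564.

\bibitem{Guerra} F.~Guerra: Broken replica symmetry bounds in the mean field spin glass model. Communications in Mathematical Physics {\bf 233} (2003) 1--12.

\bibitem{Mon05} A.~Montanari: Tight bounds for LDPC and LDGM codes under MAP decoding. IEEE Transactions on Information Theory {\bf 51} (2005) 3221--3246.

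\bibitem{Mon08} A.~Montanari: Estimating random variables from random sparse observations. European Transactions on Telecommunications {\bf 19} (2008) 385--403.

\bibitem{PP} K.~Panagiotou, M.~Pasch: Mutual information, information-theoretic thresholds and the condensation phenomenon at positive temperature. arXiv:2207.11002 (2022).

\bibitem{RT} P.~Raghavendra, N.~Tan: Approximating CSPs with global cardinality constraints using SDP hierarchies. Proc.\ 23rd SODA (2012) 373--387.

\bibitem{Salez} J.~Salez: The interpolation method for random graphs with prescribed degrees. Combinatorics, Probability and Computing {\bf 25} (2016) 436--447.

\bibitem{ZK} L.~Zdeborov\'a, F.~Krzakala: Statistical physics of inference: thresholds and algorithms. Advances in Physics {\bf 65} (2016) 453--552.

\end{thebibliography}

\end{document}
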